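\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\D}{\mathrm{D}^b}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\newcommand{\too}{\longrightarrow}

\begin{document}

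\title[Failure of the Jordan--H\"older property]{The Jordan--H\"older property fails for $\bbP^1\times\bbP^1\times\bbP^1$ and for Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a product of at least three projective spaces, or a Grassmannian $\Gr(r,n)$ with $3\le r\le n-3$ in characteristic zero. We show that semiorthogonal decompositions of the derived category of $X$ do not have the Jordan--H\"older property. This category contains infinitely many pairwise inequivalent admissible subcategories of rank two without exceptional objects, each of them the complement of an exceptional collection. On $\bbP^1\times\bbP^1\times\bbP^1$ we write down an exceptional collection of length six which cannot be extended.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

Let $X$ be a smooth projective variety over a field $k$, and let $\D(X)$ be its bounded derived category of coherent sheaves. An object $E$ is \emph{exceptional} if $\Hom^\bullet(E,E)=k$. A \emph{full exceptional collection} is a semiorthogonal decomposition of $\D(X)$ in which each component is generated by one exceptional object; see \S\ref{sub:sod}. The original examples are those of Beilinson \cite{Be} on projective spaces and of Kapranov \cite{Ka} on Grassmannians.

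We say that $\D(X)$ has the \emph{Jordan--H\"older property} if any two of its semiorthogonal decompositions have refinements whose nonzero components agree up to order and equivalence. B\"ohning, Graf von Bothmer and Sosna \cite{BBS} showed that this fails for the classical Godeaux surface, and Kuznetsov \cite{Ku} that it fails for a two-step blow-up of $\bbP^3$. Both proofs exhibit an exceptional collection which is too short and cannot be extended. Later counterexamples include Krah's blow-up of $\bbP^2$ in ten points \cite{Kr} and the varieties of Haiden and Wu \cite{HW}. Homogeneous varieties have been expected to behave better; see the introduction of \cite{Pi}, where Pirozhkov classifies the admissible subcategories of $\D(\bbP^2)$ and thereby proves the property for $\bbP^2$.

We decide the question, negatively, for most products of projective spaces and most Grassmannians. Projective spaces are assumed to have positive dimension.

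\begin{theorem}[Failure of the Jordan--H\"older property]\label{thm:main}
Let $X$ be one of the following varieties, and let $N$ be the rank of $K_0(X)$:
\begin{itemize}
\item[(a)] a product of at least three projective spaces, over any field;
\item[(b)] a Grassmannian $\Gr(r,n)$ with $3\le r\le n-3$, in characteristic zero.
\end{itemize}
There are pairwise inequivalent admissible subcategories $\cA_1,\cA_2,\ldots$ of $\D(X)$ such that, for every $j\geq 1$:
\begin{itemize}
\item[(i)] $\cA_j$ is the complement of an exceptional collection of length $N-2$;
\item[(ii)] $K_0(\cA_j)\simeq\bbZ^2$, and no class $v\in K_0(\cA_j)$ satisfies $\chi(v,v)=1$.
\end{itemize}
Hence $\cA_j$ has no exceptional object, the collection in \textup{(i)} cannot be extended, and $\D(X)$ does not have the Jordan--H\"older property.
\end{theorem}

Thus $\D(X)$ can be cut into $N$ copies of $\D(k)$, and also into $N-2$ copies of $\D(k)$ and a remainder from which no further copy can be removed.

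\begin{remark}[Additive invariants]
The motive of $\cA_j$ does not detect the failure. Let $\mathrm U$ be Tabuada's universal additive invariant \cite{Ta}. It takes semiorthogonal decompositions to direct sums, and $\End(\mathrm U(k))=\bbZ$. So $\mathrm U(\cA_j)$ is cut out of $\mathrm U(k)^{\oplus N}$ by an idempotent integer matrix of rank two, and is isomorphic to $\mathrm U(k)^{\oplus 2}$. In particular, $\cA_j$ has the $K$-theory and the Hochschild homology of two points.
\end{remark}

\begin{example}[Three projective lines]\label{ex:cube}
Let $X=\bbP^1\times\bbP^1\times\bbP^1$, and let $V_i$ be the space of linear forms on the $i$-th factor. Let $F'$ be the complex
$$
\Lambda^2V_1\otimes V_2\otimes V_3\otimes\cO\too V_1\otimes V_3\otimes\cO(1,1,0)\too\cO(2,1,1)\,,
$$
where the first map is induced by $\Lambda^2V_1\subset V_1\otimes V_1$ and the second is multiplication. Then
\begin{equation}\label{eq:six}
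\cO(-1,0,0),\quad \cO(0,-1,0),\quad \cO(1,-2,1),\quad F',\quad \cO(2,2,1),\quad \cO(3,-1,1)
\end{equation}
is an exceptional collection. On the Grothendieck group of its complement we have, in suitable coordinates,
$$
\chi(v,v)=125\,y^2-127\,(x+2y)^2\,.
$$
This is never $1$ modulo $5$, so \eqref{eq:six} cannot be extended. These claims are verified in \S\ref{sec:proofs}.

There is no such collection on a complex Fano variety of smaller dimension: Kuleshov and Orlov \cite{KO} proved that every exceptional collection on a del Pezzo surface is part of a full one. On $X$ itself, K.~Altmann and M.~Altmann \cite[Thm.~1.1]{AA} proved that every exceptional collection of eight line bundles is full.
\end{example}

\begin{example}[Varieties lying over $X$]
Let $k=\bbC$, let $X$ be as in Theorem \ref{thm:main}, and let $f\colon Y\to X$ be a morphism of smooth projective varieties with $\mathbf Rf_\ast\cO_Y=\cO_X$. Pull-back embeds the categories $\cA_j$ in $\D(Y)$. If $Y$ has a full exceptional collection, the Jordan--H\"older property therefore fails for $Y$. This applies to the Fano threefolds $\bbP^1\times S$, where $S$ is a del Pezzo surface of degree at most $7$. It also applies to the variety of complete flags in $\bbC^n$ for every $n\ge6$.
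\end{example}

\begin{remark}[Limits of the theorem]
We make no claim about $\bbP^n$, $\bbP^a\times\bbP^b$ or $\Gr(2,n)$. We do not construct phantoms, and we do not prove that the categories $\cA_j$ are indecomposable.
\end{remark}

\subsection*{Bondal's quiver}
Kuznetsov's counterexample rests on an embedding of the derived category of Bondal's quiver. This quiver has three vertices, arrows $\alpha_1,\alpha_2\colon1\to2$ and $\beta_1,\beta_2\colon2\to3$, and relations $\beta_1\alpha_2=\beta_2\alpha_1=0$. Theorem \ref{thm:main} cannot be obtained from such an embedding:

\begin{proposition}\label{prop:Bondal}
Let $X$ be a product of complex Grassmannians, projective spaces included. No exceptional pair $(E,F)$ on $X$ has $\dim\Hom^\bullet(E,F)=1$, and the derived category of Bondal's quiver does not embed fully faithfully in $\D(X)$.
\end{proposition}

This is an application of Polishchuk's method \cite{Po} of evaluating equivariant $K$-theory at an element of finite order. It is not used in the proof of Theorem \ref{thm:main}.

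\subsection*{Proofs}
In both cases of Theorem \ref{thm:main}, the standard collection contains eight objects arranged at the vertices of a cube. From them we build an exceptional collection $(L_1,L_2,F_1,F_2)$ in which the projections of $F_1$ and $F_2$ to $\langle L_1,L_2\rangle$ are still semiorthogonal, although neither projection is exceptional. This vanishing produces new exceptional objects. The Euler forms of their complements are rank one modifications of the Euler form of a Kronecker quiver, and the classical Markov--Vieta descent shows that they do not represent $1$. The construction of the new objects (Proposition \ref{prop:twist}) abstracts the mechanism of Bondal's example as presented in \cite{Ku}. Its effect on the Euler form is analogous to that of a Stallings twist \cite{St} on the Seifert form of a fibred link.

\section{Preliminaries}

All categories and functors are $k$-linear. We write $\Hom^\bullet(A,B)$ for the graded space $\bigoplus_i\Hom(A,B[i])[-i]$ and $\chi(A,B)$ for its Euler characteristic.

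\subsection{Semiorthogonal decompositions}\label{sub:sod}
The facts in this subsection and the next are due to Bondal and Kapranov \cite{Bo,BK}. In a semiorthogonal decomposition $\langle\cB_1,\ldots,\cB_s\rangle$ we have $\Hom^\bullet(\cB_j,\cB_i)=0$ for $j>i$, and $K_0$ is the direct sum of the groups $K_0(\cB_i)$. An exceptional collection in $\D(X)$ generates an admissible subcategory, that is, one whose inclusion has both adjoints.

Two adjacent components can be mutated:
$$
\langle\cA,\cB\rangle=\langle\cB',\cA\rangle=\langle\cB,\cA'\rangle,\qquad \cA'\simeq\cA,\quad\cB'\simeq\cB\,.
$$
For an exceptional pair $(A,B)$, the mutated pairs $(B',A)$ and $(B,A')$ are given by the triangles
$$
B'\too\Hom^\bullet(A,B)\otimes A\too B\,,\qquad A\too\Hom^\bullet(A,B)^\vee\otimes B\too A'\,.
$$
We use two consequences. First, a subcollection of a full exceptional collection is the final segment of another full exceptional collection. Second, suppose that
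$$
\D(X)=\langle G_1,\ldots,G_i,\cA,G_{i+1},\ldots,G_s\rangle
$$
with all $G_l$ exceptional. We call $\cA$ a \emph{complement} of $(G_1,\ldots,G_s)$; up to equivalence it does not depend on $i$. If $\cA$ has no exceptional object, then no exceptional object can be inserted into the collection at any position.

\subsection{Kronecker modules}\label{sub:Kronecker}
Let $(A,B)$ be an exceptional pair such that $H:=\Hom^\bullet(A,B)$ lies in degree $0$. Then $\langle A,B\rangle$ is the bounded derived category of finite-dimensional Kronecker modules
$$
(M_A,\;M_B,\;M_B\otimes H\to M_A)\,.
$$
The objects $A$ and $B$ correspond to the indecomposable projective modules. The indecomposable injective modules $(k,H^\vee,\mathrm{ev})$ and $(0,k,0)$, in this order, form another full exceptional collection.

Let $\pi\colon\D(X)\to\langle A,B\rangle$ be right adjoint to the inclusion. If $\Hom^\bullet(A,M)$ and $\Hom^\bullet(B,M)$ lie in degree $0$, then $\pi(M)$ is the module formed by these two spaces and composition.

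\subsection{Kapranov's collection}\label{sub:Kapranov}
Assume that $k$ has characteristic zero. Let $\cW$ be the dual of the tautological subbundle on $\Gr(r,n)$, and let $W:=H^0(\cW)$, a space of dimension $n$. Write $\Sigma^\lambda$ for the Schur functor of highest weight $\lambda$. By \cite{Ka}, the bundles $\Sigma^\lambda\cW$, where $\lambda$ has at most $r$ rows and $n-r$ columns, form a full exceptional collection. The space $\Hom^\bullet(\Sigma^\mu\cW,\Sigma^\lambda\cW)$ lies in degree $0$ and vanishes unless $\mu\subseteq\lambda$.

For a dominant weight $\nu$ of $\mathrm{GL}_r$, the Borel--Weil theorem gives $H^0(\Sigma^\nu\cW)=\Sigma^\nu W$ if $\nu_r\ge0$, and $H^0(\Sigma^\nu\cW)=0$ otherwise. Therefore
\begin{equation}\label{eq:BW}
\Hom(\Sigma^\mu\cW,\Sigma^\lambda\cW)=\bigoplus_\nu\Hom_{\mathrm{GL}_r}(\Sigma^\mu k^r\otimes\Sigma^\nu k^r,\Sigma^\lambda k^r)\otimes\Sigma^\nu W\,,
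\end{equation}
where $\nu$ runs over the partitions of $d:=|\lambda|-|\mu|$ with at most $r$ rows. Consider the right $S_d$-module
$$
M^{\lambda/\mu}:=\Hom_{\mathrm{GL}_r}\big(\Sigma^\mu k^r\otimes(k^r)^{\otimes d},\Sigma^\lambda k^r\big)\,.
$$
By Schur--Weyl duality, \eqref{eq:BW} says that the map
\begin{equation}\label{eq:SW}
M^{\lambda/\mu}\otimes_{k[S_d]}W^{\otimes d}\too\Hom(\Sigma^\mu\cW,\Sigma^\lambda\cW),\qquad \varphi\otimes\xi\longmapsto\varphi(-\otimes\xi)\,,
\end{equation}
is bijective.

Fix a nonzero Pieri map $\Sigma^\kappa k^r\otimes k^r\to\Sigma^{\kappa+\square}k^r$ for each partition $\kappa$ and each box $\square$ that can be added to it. A standard tableau $T$ of shape $\lambda/\mu$ determines a composite $\varphi_T\in M^{\lambda/\mu}$ of Pieri maps, and these composites form a basis. The \emph{content} of a box is its column number minus its row number. We need the following case of Young's seminormal form, and recall the usual proof; compare \cite{OV}.

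\begin{lemma}\label{lem:Young}
Suppose that the $i$-th and $(i+1)$-st boxes of $T$ have contents $c$ and $c'$ with $|c'-c|\ge2$. Let $T'$ be the tableau in which they are exchanged, and let $s=(i,i+1)$. Then
$$
\varphi_T\,s=\frac1{c'-c}\,\varphi_T+\beta\,\varphi_{T'}\qquad\text{with }\beta\ne0\,.
$$
\end{lemma}

\begin{proof}
Only two consecutive Pieri maps are involved, so we may take $d=2$. The operator $\Omega=\sum e_{ab}\otimes e_{ba}$ is the flip on $k^r\otimes k^r$. On the summand $\Sigma^{\kappa+\square}k^r$ of $\Sigma^\kappa k^r\otimes k^r$ it is the content of $\square$. On $\Sigma^\mu k^r\otimes k^r\otimes k^r$, with factors numbered $0,1,2$, put $X_1=\Omega_{01}$ and $X_2=\Omega_{02}+\Omega_{12}$. Then
$$
sX_2=X_1s+1,\qquad \varphi_TX_1=c\,\varphi_T,\qquad\varphi_TX_2=c'\varphi_T,\qquad\varphi_{T'}X_2=c\,\varphi_{T'}\,.
$$
Write $\varphi_Ts=\alpha\varphi_T+\beta\varphi_{T'}$. The coefficient of $\varphi_T$ in $\varphi_TsX_2$ is both $\alpha c'$ and $\alpha c+1$, so $\alpha=1/(c'-c)$. Since $s^2=1$ and $\alpha\ne\pm1$, we have $\beta\ne0$.
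\end{proof}

\section{Exceptional cubes}\label{sec:cubes}

In this section $X$ is any smooth projective variety over $k$.

\subsection*{Definition of an exceptional cube}
Let $E_I$, for $I\subseteq\{1,2,3\}$, be exceptional objects of $\D(X)$. We abbreviate $E_{\{2,3\}}$ to $E_{23}$, and so on. Consider the following conditions:
\begin{itemize}
\item[(C1)] $\Hom^\bullet(E_I,E_J)$ lies in degree $0$, and vanishes unless $I\subseteq J$.
\item[(C2)] There are integers $n_1,n_2,n_3\ge2$ with $\dim\Hom(E_I,E_{I\cup\{i\}})=n_i$ whenever $i\notin I$. For $I\subseteq J\subseteq K$, composition
$$\Hom(E_J,E_K)\otimes\Hom(E_I,E_J)\too\Hom(E_I,E_K)$$
is bijective.
\end{itemize}
We name the edges of one face:
\begin{align*}
A&:=\Hom(E_\emptyset,E_2),& B'&:=\Hom(E_2,E_{23}),\\
B&:=\Hom(E_\emptyset,E_3),& A'&:=\Hom(E_3,E_{23}).
\end{align*}
By (C2), the two paths from $E_\emptyset$ to $E_{23}$ give an isomorphism $R\colon B'\otimes A\to A'\otimes B$. The last condition concerns its partial transpose:
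\begin{itemize}
\item[(C3)] The following map is bijective:
$$R^\sharp\colon A'^\vee\otimes B'\too\Hom_k(A,B),\qquad R^\sharp(\xi\otimes b')(a):=(\xi\otimes\id_B)\,R(b'\otimes a)\,.$$
\end{itemize}
A family satisfying (C1)--(C3) will be called an \emph{exceptional cube}. In any order refining inclusion, it is an exceptional collection.

\begin{theorem}\label{thm:cube}
Let $\cC\subseteq\D(X)$ be generated by an exceptional cube. There are pairwise inequivalent admissible subcategories $\cA_1,\cA_2,\ldots$ of $\cC$, each a complement in $\cC$ of an exceptional collection of length six, such that $K_0(\cA_j)\simeq\bbZ^2$ contains no class $v$ with $\chi(v,v)=1$.
\end{theorem}

The rest of this section prepares the proof, which is given in \S\ref{sec:proofs}.

\subsection*{A construction of exceptional objects}
Let $\cE\subseteq\D(X)$ be admissible, with right adjoint $\pi\colon\D(X)\to\cE$. Let $(F_1,F_2)$ be an exceptional pair with $\Hom^\bullet(F_i,\cE)=0$ for $i=1,2$. Put
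$$
P:=\pi(F_2),\qquad Q:=\pi(F_1)\,.
$$

\begin{proposition}\label{prop:twist}
Suppose that $\Hom^\bullet(P,Q)=0$. Let $F\in\langle F_1,F_2\rangle$ be an exceptional object, of class $a[F_1]+b[F_2]$. Then there is a decomposition
$$
\langle\cE,F\rangle=\langle\cA,\widetilde F\rangle
$$
with $\widetilde F$ exceptional, and an isomorphism $K_0(\cE)\to K_0(\cA)$, $v\mapsto\widetilde v$, such that
$$
\chi(\widetilde u,\widetilde v)=\chi(u,v)+ab\,\chi(u,Q)\,\chi(P,v)\,.
$$
\end{proposition}

\begin{proof}
There is a triangle $U_2\otimes F_2\to F\to U_1\otimes F_1$, where $U_1$ and $U_2$ are graded vector spaces of Euler characteristics $a$ and $b$. Put $M:=U_2\otimes P\in\cE$, and let $\widetilde F$ be the cone of the composite
$$
M\too U_2\otimes F_2\too F\,.
$$
Both arrows become isomorphisms under $\Hom^\bullet(M,-)$. For the first this is adjunction. For the second it follows from $\Hom^\bullet(P,F_1)=\Hom^\bullet(P,Q)=0$. Hence $\Hom^\bullet(M,\widetilde F)=0$. Since also $\Hom^\bullet(F,M)=0$, we obtain
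$$
\Hom^\bullet(\widetilde F,\widetilde F)\simeq\Hom^\bullet(F,\widetilde F)\simeq\Hom^\bullet(F,F)=k\,.
$$
Let $\cA$ be the right orthogonal of $\widetilde F$ in $\langle\cE,F\rangle$.

As $[\widetilde F]=[F]-b[P]$, both $K_0(\cE)$ and $K_0(\cA)$ are complements of $\bbZ[\widetilde F]$ in $K_0(\langle\cE,F\rangle)$. The projection from the first to the second is
$$
v\longmapsto\widetilde v:=v-\chi(\widetilde F,v)[\widetilde F]=v+b\,\chi(P,v)[\widetilde F]\,.
$$
For $u\in K_0(\cE)$, adjunction gives $\chi(u,\widetilde F)=a\,\chi(u,Q)$. Since $\chi(\widetilde F,\widetilde v)=0$, we conclude that
$$
\chi(\widetilde u,\widetilde v)=\chi(u,\widetilde v)=\chi(u,v)+ab\,\chi(u,Q)\,\chi(P,v)\,.\qedhere
$$
\end{proof}

\subsection*{Four objects attached to a cube}
Fix an exceptional cube, and put $V:=\Hom(E_\emptyset,E_1)$. Let $Z\subset A'^\vee\otimes A'$ be the kernel of the evaluation pairing. Define
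\begin{align*}
L_1&:=\cone(V\otimes E_\emptyset\to E_1)[-1],& L_2&:=E_2,\\
F_1&:=\cone(Z\otimes E_3\to A'^\vee\otimes E_{23}),& F_2&:=E_{123}.
\end{align*}
The object $L_1$ is the mutation of $E_1$ through $E_\emptyset$. In $\langle E_3,E_{23}\rangle$, the object $F_1$ is the injective module $(k,A'^\vee,\mathrm{ev})$ of \S\ref{sub:Kronecker}. If $G$ denotes the other indecomposable injective module, then
\begin{equation}\label{eq:eight}
(L_1,\;E_\emptyset,\;L_2,\;E_{12},\;F_1,\;G,\;E_{13},\;F_2)
\end{equation}
is a full exceptional collection of $\cC$. So $\cE:=\langle L_1,L_2\rangle$ and $(F_1,F_2)$ are as in the previous subsection. We keep the notation $P=\pi(F_2)$ and $Q=\pi(F_1)$.

For every object $M$ there is a long exact sequence, natural in $M$:
\begin{equation}\label{eq:les}
\cdots\to\Hom^i(E_1,M)\to\Hom_k\big(V,\Hom^i(E_\emptyset,M)\big)\to\Hom^i(L_1,M)\to\cdots
\end{equation}
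Taking $M=L_2$ shows that $\Hom^\bullet(L_1,L_2)=\Hom_k(V,A)$. This space lies in degree $0$ and has dimension $n_1n_2$, so \S\ref{sub:Kronecker} applies to $\cE$.

\begin{lemma}\label{lem:Q}
We have $\Hom^\bullet(E_\emptyset,F_1)=B$. Composition and \eqref{eq:les}, respectively, give isomorphisms
$$
\Hom^\bullet(L_2,F_1)\simeq\Hom_k(A,B),\qquad\Hom^\bullet(L_1,F_1)\simeq\Hom_k(V,B)\,.
$$
\end{lemma}

\begin{proof}
By (C2), $\Hom^\bullet(E_\emptyset,F_1)$ is the cokernel of the inclusion of $Z\otimes B$ in $A'^\vee\otimes A'\otimes B$, which is $B$. Since $\Hom^\bullet(E_2,E_3)=0$, we have $\Hom^\bullet(E_2,F_1)=A'^\vee\otimes B'$. Under these identifications, the composite of $\xi\otimes b'$ with $a\in A$ is $(\xi\otimes\id_B)R(b'\otimes a)$. The first isomorphism is thus (C3). The second follows from \eqref{eq:les}, because $\Hom^\bullet(E_1,F_1)=0$ by (C1).
\end{proof}

Put $C:=\Hom(E_2,E_{123})$ and $C':=\Hom(E_1,E_{123})$. These spaces have dimensions $n_1n_3$ and $n_2n_3$. By (C2), composition gives an isomorphism
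$$
\rho\colon C'\otimes V\stackrel{\simeq}{\too}\Hom(E_\emptyset,E_{123})\stackrel{\simeq}{\longleftarrow}C\otimes A\,.
$$

\begin{lemma}\label{lem:P}
There is a triangle $C'\otimes L_1\to C\otimes L_2\to P$ whose first arrow corresponds to $\rho$ under the identification
$$\Hom(C'\otimes L_1,C\otimes L_2)=\Hom_k(C'\otimes V,C\otimes A)\,.$$
\end{lemma}

\begin{proof}
We have $\Hom^\bullet(L_2,F_2)=C$. Apply \eqref{eq:les} to the evaluation map $C\otimes L_2\to F_2$, which is an isomorphism on $\Hom^\bullet(E_\emptyset,-)$. We find that $\Hom^\bullet(L_1,F_2)$ lies in degree $0$, and that the sequence
$$
0\too C'\too\Hom(L_1,C\otimes L_2)\too\Hom(L_1,F_2)\too0
$$
is exact. Here the middle term is $\Hom_k(V,C\otimes A)$, and the first map is the injection $c'\mapsto\rho(c'\otimes-)$. Hence $C'\otimes L_1\to C\otimes L_2$ is a projective resolution of the Kronecker module $P$.
\end{proof}

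\begin{proposition}\label{prop:vanishing}
We have $\Hom^\bullet(P,Q)=0$.
\end{proposition}

\begin{proof}
By adjunction and Lemmas \ref{lem:Q} and \ref{lem:P}, the space $\Hom^\bullet(P,Q)=\Hom^\bullet(P,F_1)$ is the cohomology of the two-term complex
$$
\Hom(C\otimes L_2,F_1)\too\Hom(C'\otimes L_1,F_1)\,.
$$
Lemma \ref{lem:Q} identifies its terms with $\Hom_k(C\otimes A,B)$ and $\Hom_k(C'\otimes V,B)$. By naturality of \eqref{eq:les}, the differential is precomposition with $\rho$. It is therefore bijective.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection*{Proof of Theorem \ref{thm:cube}}
We first choose the objects $F$ to which Proposition \ref{prop:twist} will be applied. From $[F_1]=n_2[E_{23}]-(n_2^2-1)[E_3]$ we get
\begin{equation}\label{eq:h}
h:=\chi(F_1,F_2)=-n_1n_2(n_2^2-2)\le-2n_1n_2\,.
\end{equation}
Define exceptional objects $F_3,F_4,\ldots$ by successive mutations:
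$$
F_j\too\Hom^\bullet(F_j,F_{j+1})^\vee\otimes F_{j+1}\too F_{j+2}\,.
$$
Each pair $(F_j,F_{j+1})$ generates $\langle F_1,F_2\rangle$. By induction, $\chi(F_j,F_{j+1})=h$ and
$$
[F_{j+2}]=-u_j[F_1]+u_{j+1}[F_2],\qquad u_0=0,\quad u_1=1,\quad u_{j+1}=hu_j-u_{j-1}\,.
$$
Since $h<-2$, the integers $u_1,u_2,\ldots$ alternate in sign and strictly increase in absolute value. Hence the integers
$$
w_j:=-n_3^2\,u_ju_{j+1}\qquad(j\ge1)
$$
form a strictly increasing sequence, with $w_1=-n_3^2h\ge8n_1n_2$.

By Proposition \ref{prop:vanishing}, we may apply Proposition \ref{prop:twist} to $F=F_{j+2}$. This gives $\langle L_1,L_2,F_{j+2}\rangle=\langle\cA_j,\widetilde F_{j+2}\rangle$, with $K_0(\cA_j)\simeq\bbZ^2$. Mutating \eqref{eq:eight}, we obtain a full exceptional collection of $\cC$ ending in $(L_1,L_2,F_1,F_2)$, and then one ending in $(L_1,L_2,F_{j+2})$. Thus
$$
\cC=\langle G_1,\ldots,G_5,\cA_j,\widetilde F_{j+2}\rangle
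$$
for some exceptional objects $G_i$, which depend on $j$.

We now compute the Euler form of $\cA_j$. Put
$$
m:=n_1n_2,\qquad D:=n_1^2n_2^2-n_1^2-n_2^2>0\,.
$$
For $v=x[L_1]+y[L_2]$ we have $\chi(v,v)=x^2+mxy+y^2$. Lemma \ref{lem:P} gives $[P]=n_1n_3[L_2]-n_2n_3[L_1]$. Together with Lemma \ref{lem:Q}, this shows that $\chi(v,Q)=n_3\,s$ and $\chi(P,v)=n_3\,t$, where
$$
s:=n_1x+n_2y,\qquad t:=-n_2x-n_1(n_2^2-1)y\,.
$$
By Proposition \ref{prop:twist}, the quadratic form $\chi(\widetilde v,\widetilde v)$ on $K_0(\cA_j)$ is
\begin{equation}\label{eq:q}
q_j(x,y)=x^2+mxy+y^2+w_j\,st\,.
\end{equation}
Comparing the coefficients of $x^2$, $xy$ and $y^2$ gives the identity
$$
s^2+mst+t^2=-D\,(x^2+mxy+y^2)\,.
$$
Consequently,
\begin{equation}\label{eq:key}
-D\,q_j=s^2-T_j\,st+t^2,\qquad\text{where }T_j:=w_jD-m\,.
\end{equation}
Since $w_j\ge8m$, we have $(w_j-1)D>m+2$, that is, $D<T_j-2$.

\begin{lemma}\label{lem:Vieta}
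If $D$ and $T$ are integers with $0<D<T-2$, then the equation $s^2-Tst+t^2=-D$ has no integer solution.
\end{lemma}

\begin{proof}
A solution has $st>0$. So, if there is one, we may choose one with $s\ge t\ge1$ and $s+t$ minimal. The polynomial $f(z)=z^2-Ttz+t^2+D$ has the root $s$. Its other root $s'=Tt-s=(t^2+D)/s$ is a positive integer, so $s'\ge s$ by minimality. Both roots are therefore at least $t$, and
$$
0\le f(t)=D-(T-2)t^2\le D-(T-2)<0\,,
$$
which is absurd.
\end{proof}

By \eqref{eq:key} and Lemma \ref{lem:Vieta}, the form $q_j$ does not represent $1$. Finally, the substitution $(x,y)\mapsto(s,t)$ has determinant $-D$, so \eqref{eq:key} shows that $q_j$ has discriminant $T_j^2-4$. These discriminants are distinct, and equivalences preserve Euler forms. Hence the categories $\cA_j$ are pairwise inequivalent.\qed

\subsection*{Proof of Theorem \ref{thm:main}}

\begin{lemma}\label{lem:cubes}
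In both cases \textup{(a)} and \textup{(b)}, some full exceptional collection of $\D(X)$ contains an exceptional cube.
\end{lemma}

\begin{proof}
For $I\subseteq\{1,2,3\}$, let $\epsilon_i=1$ if $i\in I$ and $\epsilon_i=0$ otherwise.

In case (a), take the external product of Beilinson's collections, and put $E_I:=\cO(\epsilon_1,\epsilon_2,\epsilon_3,0,\ldots,0)$. Conditions (C1) and (C2) follow from the K\"unneth formula. Moreover $A=A'$, $B=B'$, and $R$ is the flip. So $R^\sharp$ is the canonical isomorphism $A^\vee\otimes B\to\Hom_k(A,B)$.

In case (b), put
$$
\lambda_I:=(2+\epsilon_1,\;1+\epsilon_2,\;\epsilon_3),\qquad E_I:=\Sigma^{\lambda_I}\cW\,.
$$
Each $\lambda_I$ is a partition with at most three rows and three columns. Since $3\le r\le n-3$, the bundles $E_I$ belong to Kapranov's collection, and (C1) holds. The three boxes of $\lambda_{123}/\lambda_\emptyset$ have contents $2$, $0$ and $-2$, and can be added in any order.

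Let $I\subseteq J$ and $d=|J\setminus I|$. The module $M^{\lambda_J/\lambda_I}$ has dimension $d!$. Lemma \ref{lem:Young} applies to each of its tableaux $T$ and each simple transposition, so any one of the vectors $\varphi_T$ generates it. It is therefore the free $k[S_d]$-module on $\varphi_T$. By \eqref{eq:SW}, each edge space of the cube is identified with $W$, and composition along any path of edges is an isomorphism $W^{\otimes d}\to\Hom(E_I,E_J)$. This proves (C2), with $n_1=n_2=n_3=n$.

For (C3), let $T$ add the box in row $3$ and then the box in row $2$, and let $T'$ add them in the opposite order. For $a\in A$, $b\in B$, $a'\in A'$ and $b'\in B'$, regarded as elements of $W$, we have
$$
a'\circ b=\varphi_T(-\otimes b\otimes a'),\qquad b'\circ a=\varphi_{T'}(-\otimes a\otimes b')\,.
$$
Lemma \ref{lem:Young} gives $\beta\varphi_{T'}=\varphi_Ts-\frac12\varphi_T$ with $\beta\neq 0$. Hence
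$$
\beta\,R(b'\otimes a)=a\otimes b'-\tfrac12\,b'\otimes a\,.
$$
Identify the source and the target of $R^\sharp$ with $\End_k(W)$. Then
$$
\beta\,R^\sharp(f)=f-\tfrac12\tr(f)\id_W\,.
$$
This operator has eigenvalues $1$ and $1-n/2$. It is invertible because $n\ge6$.
\end{proof}

By Lemma \ref{lem:cubes} and \S\ref{sub:sod}, we can write $\D(X)=\langle G'_1,\ldots,G'_{N-8},\cC\rangle$, where the $G'_i$ are exceptional and $\cC$ is generated by an exceptional cube. Theorem \ref{thm:cube} then gives pairwise inequivalent subcategories $\cA_j$ satisfying (i) and (ii). By (ii) they have no exceptional objects, so the collections in (i) cannot be extended.

A full exceptional collection has no proper refinement, and all its components are equivalent to $\D(k)$. Every refinement of a decomposition containing $\cA_j$ has a nonzero component inside $\cA_j$, and this component is not equivalent to $\D(k)$. Hence the Jordan--H\"older property fails.\qed

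\subsection*{Verification of Example \ref{ex:cube}}
Take the cube of Lemma \ref{lem:cubes}, tensored with $\cO(1,0,0)$. Then
$$
L_1=\cO,\qquad L_2=\cO(1,1,0),\qquad F_1=\cO(1,-2,1)[1],\qquad F_2=\cO(2,1,1)\,,
$$
and $F'=\cone(P\to F_2)$ by Lemma \ref{lem:P}.

On $\bbP^1\times\bbP^1$, every collection of the form $(\cO(a,b),\cO(a,b+1),\cO(a+1,c),\cO(a+1,c+1))$ is full and exceptional. It remains so when its last term is tensored with $\cO(-2,-2)$ and moved to the front, or its first term is tensored with $\cO(2,2)$ and moved to the end. Using $(a,b,c)=(0,-1,1)$ and $(1,-3,1)$, we find that
$$
\cO(-1,0,0),\ \ \cO(0,-1,0),\ \ L_1,\ \ L_2,\ \ F_1,\ \ F_2,\ \ \cO(2,2,1),\ \ \cO(3,-1,1)
$$
is a full exceptional collection on $X$.

The object $F'$ is the mutation of $F_2$ through $\cE$. So it is exceptional, and $\Hom^\bullet(\cE,F')=0$. Proposition \ref{prop:vanishing} gives $\Hom^\bullet(F',F_1)=0$. Hence $\langle L_1,L_2,F_1,F_2\rangle=\langle\cA,F_1,F'\rangle$ for some $\cA$, and \eqref{eq:six} is an exceptional collection with complement $\cA$.

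The projection $K_0(\cE)\to K_0(\cA)$ is an isomorphism, and sends $v$ to
$$
\widetilde v=v+\chi(P,v)\big([F']-h[F_1]\big)\,.
$$
Here $h=-8$ by \eqref{eq:h}. For $v=x[L_1]+y[L_2]$ we therefore have
\begin{align*}
\chi(\widetilde v,\widetilde v)&=\chi(v,v)+8\,\chi(v,Q)\,\chi(P,v)\\
&=x^2+4xy+y^2-128\,(x+y)(x+3y)=125\,y^2-127\,(x+2y)^2\,.
\end{align*}
Modulo $5$ this is $3(x+2y)^2$, which takes only the values $0$, $2$ and $3$.\qed

\subsection*{Proof of Proposition \ref{prop:Bondal}}
Let $\Gamma$ be the product of the groups $\mathrm{SL}(W)$ attached to the factors of $X$. It is semisimple and simply connected, so every exceptional object on $X$ has a $\Gamma$-equivariant structure \cite{Po}. Choose $g\in\Gamma$ whose component in each $\mathrm{SL}(W)$ has characteristic polynomial $z^n+(-1)^n$, where $n=\dim W$. This element has finite order. For equivariant objects $E$ and $F$, let $\chi_g(E,F)$ be the alternating trace of $g$ on $\Hom^\bullet(E,F)$.

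On a factor $\Gr(r,n)$, formula \eqref{eq:BW} shows that $\Hom(\Sigma^\mu\cW,\Sigma^\lambda\cW)$ has as its character the skew Schur function
$$
s_{\lambda/\mu}=\det(h_{\lambda_i-\mu_j-i+j})_{1\le i,j\le r}\,,
$$
where the $h_l$ are the complete symmetric functions. Every index in this determinant is smaller than $n$, and $h_l(g)=0$ for $0<l<n$. Thus $s_{\lambda/\mu}(g)=s_{\lambda/\mu}(0)=\delta_{\lambda\mu}$. It follows that the external product $(K_\alpha)$ of Kapranov's collections is orthonormal for $\chi_g$.

The equivariant class of an exceptional object $E$ is a sum $\sum_\alpha a_\alpha[K_\alpha]$ with coefficients in the representation ring of $\Gamma$. The numbers $a_\alpha(g)$ are cyclotomic integers, and $\sum_\alpha|a_\alpha(g)|^2=1$. This equality is preserved by Galois conjugation. A nonzero algebraic integer has a conjugate of absolute value at least $1$, so exactly one $a_\alpha(g)$ is nonzero. For an exceptional pair $(E,F)$, the equality $\chi_g(F,E)=0$ forces the indices attached to $E$ and $F$ to differ. Hence $\chi_g(E,F)=0$ as well.

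In particular, if $\Gamma$ acts trivially on $\Hom^\bullet(E,F)$, then $\chi(E,F)=0$. Since $\Gamma$ has no nontrivial characters, this excludes $\dim\Hom^\bullet(E,F)=1$.

An embedding of the derived category of Bondal's quiver would give an exceptional triple with that quiver algebra as its endomorphism algebra. The group $\Gamma$ would act on the two spaces of arrows and preserve the span of $\beta_1\otimes\alpha_2$ and $\beta_2\otimes\alpha_1$. This span contains exactly two lines of decomposable tensors. As $\Gamma$ is connected, it would preserve both, and hence the lines $\bbC\alpha_1$ and $\bbC\alpha_2$. So it would act trivially on $\bbC\alpha_1\oplus\bbC\alpha_2$. This is the space $\Hom^\bullet$ of an exceptional pair with $\chi=2$, a contradiction.\qed

\end{document}
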